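\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\para{\par\medskip\noindent}

\begin{document}
\title{DECOHERENCE OF INTERACTING FLUCTUATIONS IN COSMOLOGY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Locality and the equal-time power spectrum are shown to control the
decoherence of fluctuations on a cosmological background, for any interaction
and any quantum state. If the power in a band of modes is $N$ times the power
at and below the scale of causal contact, every sequence of $n$ measurements
with relative resolution $\delta$ agrees with one classical random process to
within $7n^{5/2}/(\delta\sqrt N)$. The limiting resolution $N^{-1/2}$ is
optimal. In De Sitter space the free-field threshold $m^2/H_0^2=9/4$ becomes a
non-perturbative threshold for the K\"all\'en--Lehmann spectrum. There is no
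exception at $m^2/H_0^2=2$, nor for power law inflation with $p<3$. The
history of the field averaged over a Hubble volume is classical at resolutions
well above $H_0$, whatever the coupling.
\end{abstract}

\para
Inflationary fluctuations are computed as quantum fields and then used as
classical random data. Miji\'c \cite{M1,M2} tested this replacement for free
fields by computing one-mode occupation numbers. In De Sitter space these grow
as $z^{-2\nu}$, where $z=-k\eta$ and $\nu^2=9/4-m^2/H_0^2$. He concluded that
modes become classical for $m^2/H_0^2\le 9/4$, except at $m^2/H_0^2=2$, and
that power law inflation requires $p\ge3$. This leaves three questions. Which
experiments does the classical description reproduce, and how accurately? Does
the threshold survive interactions, when the modes are no longer independent
oscillators? And why does the classical random walk of stochastic inflation
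\cite{SY} call for the much stronger condition $m\ll H_0$?

\para
The linear theory has been studied at length, through squeezing and the loss
of the decaying mode \cite{GP,PS}, consistent histories \cite{Pol}, and the
fading of commutators in general Robertson--Walker spacetimes \cite{ACK}.
Particle number and squeezing are now known to depend on the choice of
canonical variables \cite{ABR}, and different criteria can disagree
\cite{ACK,IO}. The recent error estimates of Ikeda and Oz \cite{IO} concern
Gaussian dynamics. Interactions have mostly been treated in perturbation
theory \cite{LS,LRS,NR}. Ireland and Vennin \cite{IV} found that non-linear
evolution can make the Wigner function increasingly negative outside the
Hubble radius, so the arguments for free fields do not simply carry over.

\para
The results below assume no equation of motion, weak coupling or Gaussian
state. They build on the known fact that histories decohere when they leave
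records \cite{GH}. The closest earlier result is Riedel's theorem \cite{Rie}
that lattice observables with exact, suitably separated, redundant records are
compatible on the state. We borrow his idea of exchanging one record for
another in order to commute operators. Stability under imperfect records was
left open there, and the cosmological records of Ref.~\cite{NR} were generated
by perturbative gravitational couplings. The role of finite resolution is due
to Kofler and Brukner \cite{KB}, and the idea of reading different averages
from different constituents appears in Ref.~\cite{Ram}. Here approximate
records are constructed directly from the two-point function, and their
accuracy is controlled even after measurements have disturbed the state. To
our knowledge no such bound was available for interacting fields.

\para
Our method is to compare everything that a measuring device can register with
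what it would register if driven by classical random numbers. Take a spatially
flat Robertson--Walker spacetime, a state $\Psi$ (purified if necessary), and
conformal times $\eta_1\le\dots\le\eta_n$. At time $\eta_j$ choose a local
field $O_j$ with its mean subtracted. Let $O_j(g)=\int d^3x\,g({\bf x})
O_j(\eta_j,{\bf x})$, a self-adjoint operator for real Schwartz $g$. We assume
the following.

\para
(i) Each field commutes with itself at equal times:
$e^{iO_j(g)}e^{iO_j(h)}=e^{iO_j(g+h)}$.

\noindent
(ii) There are lengths $d_0<d$ such that the spectral projections of $O_i(g)$
and $O_j(h)$ commute when the supports of $g$ and $h$ are more than $d_0$
apart. By causality any $d>\eta_n-\eta_1$ will do.

\noindent
(iii) The two-point function exists: $O_j(g)\Psi$ is defined and continuous in
$g$. We extend it linearly to complex $g$.

\para
The measured amplitudes are $X_j=O_j(f_j)$, with spreads
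$\sigma_j=\|X_j\Psi\|$. Each $f_j$ may have any finite number of components,
so that many modes are measured at once; all norms then include the Euclidean
sum over components. A \emph{device of resolution} $(\delta_1,\dots,\delta_n)$
is a separable Hilbert space with a unit vector $\psi$ and operator-valued
functions $U_j(x)$ such that
\be
\|U_j(x)\|\le1,\qquad \|U_j(x)-U_j(x')\|\le |x-x'|/\delta_j~~.
\label{dev}
\ee
It turns $\Phi=\Psi\otimes\psi$ into $U_n(X_n)\cdots U_1(X_1)\Phi$. For a
Gaussian pointer of width $\Delta$, $U_j(x)$ projects on the initial pointer
state and translates it by $x$, and $\delta_j=2\Delta$. The definition also
allows quantum memory, adaptive measurements, and omitted measurements
($U_j=1$).

\para
A \emph{classical model} is a probability law $Q$ for numbers $x_1,\dots,x_n$.
It predicts that the device ends in the mixture, with weight $Q$, of the
vectors $U_n(x_n)\cdots U_1(x_1)\psi$. We define
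\be
\varepsilon=\inf_Q\ \sup_{\rm devices}\ \tfrac12
\big\|\varrho_{\rm quantum}-\varrho_{\rm classical}\big\|_1~~,
\ee
where $\varrho$ is the final state of the device. Small $\varepsilon$ means
that a single classical process, unaffected by observation, accounts for all
experiments of the given resolution. Tests of Leggett--Garg type are included.

\para
{\bf Theorem.} {\it Assume (i)--(iii), and put
\be
K=\frac{\pi}{3nd}~,\qquad
s_j=\sup_{|{\bf q}|\ge K}\big\|O_j(f_je^{i{\bf q}\cdot{\bf x}})\Psi\big\|~~.
\ee
For any $\delta_1,\dots,\delta_n$ there are mutually commuting self-adjoint
records $R_1,\dots,R_n$ such that every device of this resolution obeys
\be
\big\|U_n(X_n)\cdots U_1(X_1)\Phi-U_n(R_n)\cdots U_1(R_1)\Phi\big\|
\le 7n^{3/2}\sum_{j=1}^n\frac{s_j}{\delta_j}~~.
\label{main}
\ee
The same quantity bounds $\varepsilon$.}

\para
Decoherence of histories is a special case. Take the $U_j$ to be scalar window
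functions. If two histories have disjoint windows at some time, the
corresponding vectors built from the $R_j$ are orthogonal. Their decoherence
functional is therefore at most twice the right side of (\ref{main}).

\para
For a homogeneous and isotropic state write
$\|O_j(g)\Psi\|^2=(2\pi)^{-3}\int d^3q\,|\hat g|^2P_j(q)$, so that white noise
has constant $P_j$. Let $\hat f_j$ be supported in the band $k/2\le q\le k$,
with $2k\le K$, and set $\delta_j=\delta\,\sigma_j$. A shift by at least $K$
moves the band into $q\ge K/2$. Hence $s_j/\sigma_j\le N^{-1/2}$ and
\be
\varepsilon\le\frac{7n^{5/2}}{\delta\sqrt N}~,\qquad
N\equiv\min_j\ \frac{\inf_{k/2\le q\le k}P_j(q)}{\sup_{q\ge K/2}P_j(q)}~~.
\label{N}
\ee
The ratio $N$ takes the place of the occupation number. It needs no definition
of particles, and it is unchanged by time-dependent rescalings of the field or
redefinitions of its momentum. The bound holds for any scale factor, and
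however negative the Wigner function may be. Infrared divergent spectra are
allowed, since the proof then uses only test functions whose transforms vanish
near $q=0$.

\para
{\it Proof of the theorem.} We sample the field on interleaved families of
slabs that are out of causal contact. Divide the $x^1$ axis into periods of
length $6nd=2\pi/K$, and each period into $2n$ cells of length $3d$. For
$j\le n$, let $w_j$ equal $6n$ on the middle third of cell $j$ of each period,
and zero elsewhere. Define $w_j'$ in the same way on cell $n+j$. Let $\chi$ be
the indicator function of cells $1,\dots,n$. Put
\be
\begin{aligned}
R_j&=O_j(f_jw_j)~, & Z_j&=O_j\big(f_j(1-\chi-\tfrac12w_j)\big)~,\\
R_j'&=O_j(f_jw_j')~, & Z_j'&=O_j\big(f_j(\chi-\tfrac12w_j)\big)~~.
\end{aligned}
\ee
The periodic weights in $R_j-R_j'$, $Z_j$ and $Z_j'$ have mean zero. Their
mean squares are, respectively,
\be
12n~,\qquad (3n+1)/2~,\qquad (3n-1)/2~~.
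\label{ms}
\ee
To obtain test functions, convolve all weights with one smooth probability
density supported within less than $(d-d_0)/2$ of the origin. This preserves
means and linear relations, and does not increase mean squares. We also
translate all weights by a common offset $b$, to be chosen at the end.

\para
Before smoothing, the middle third of a cell is at distance at least $d$ from
every other cell. By (ii), all the $R_i$ and $R_i'$ therefore commute with one
another. For the same reason $Z_j$ commutes with $R_i$ for $i\ne j$, and
$Z_j'$ commutes with every $R_i'$. By (i), the operators $X_j,R_j,Z_j,Z_j'$
have a joint spectral representation, in which $X_j-R_j=Z_j+Z_j'$.

\para
Let $V_j=U_{j-1}(R_{j-1})\cdots U_1(R_1)$, with $V_1=1$, and let $V_j'$ be the
same product with primed records. Replacing the $X_j$ by the $R_j$ one at a
time, starting from $j=1$, bounds the left side of (\ref{main}) by
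\be
\sum_j\big\|[U_j(X_j)-U_j(R_j)]\,V_j\Phi\big\|~~.
\label{tele}
\ee
The two-point function gives no direct information about the disturbed vector
$V_j\Phi$; this is why the second set of records is needed. Let
$G_j(x)=\min(2,|x|/\delta_j)$. This function is subadditive, and
$\|U_j(x)-U_j(x')\|\le G_j(x-x')$. The $j$th term of (\ref{tele}) is thus at
most
\be
\begin{aligned}
\|G_j(Z_j)V_j\Phi\|+\|G_j(Z_j')V_j\Phi\|
&\le\|G_j(Z_j)V_j\Phi\|+\|G_j(Z_j')V_j'\Phi\|+2\|(V_j-V_j')\Phi\|\\
&\le\frac{\|Z_j\Psi\|+\|Z_j'\Psi\|}{\delta_j}
+2\sum_{i<j}\frac{\|(R_i-R_i')\Psi\|}{\delta_i}~~.
\end{aligned}
\ee
In the last step $G_j(Z_j)$ was commuted through $V_j$, and $G_j(Z_j')$
through $V_j'$. The difference $V_j-V_j'$ was estimated by (\ref{dev}) in the
joint spectral representation of all the records. Summing over $j$ gives a
bound that does not depend on the device,
\be
B(b)=\sum_j\delta_j^{-1}\Big[\|Z_j\Psi\|+\|Z_j'\Psi\|
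+2(n-j)\|(R_j-R_j')\Psi\|\Big]~~.
\ee

\para
Let $h=\sum_{r\ne0}h_re^{irKx^1}$ be a smooth periodic weight of mean zero,
and $h^b$ its translate by $b$. By (iii) and Parseval's identity,
\be
\frac{K}{2\pi}\int_0^{2\pi/K}\!db\,\|O_j(f_jh^b)\Psi\|^2
=\sum_{r\ne0}|h_r|^2\,\|O_j(f_je^{irKx^1})\Psi\|^2
\le s_j^2\sum_{r\neq0}|h_r|^2~~.
\ee
With (\ref{ms}) and the Cauchy--Schwarz inequality, the average of $B(b)$ is
at most
\be
\big[\sqrt{6n}+2(n-1)\sqrt{12n}\,\big]\sum_j s_j/\delta_j
\le7n^{3/2}\sum_j s_j/\delta_j~~.
\ee
Some offset does at least as well as the average, which proves (\ref{main}).
Finally, tracing the field out of the second vector in (\ref{main}) gives the
classical prediction, with $Q$ the joint distribution of the $R_j$ in $\Psi$.
For vectors of norm at most one, the trace distance of the reduced states is
at most the distance between the vectors. \hfill$\Box$

\para
Lower bounds on $\varepsilon$ follow from a test of signalling in time
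\cite{KB}. For $n=2$ and one-component amplitudes,
\be
\varepsilon\ge\tfrac14\,\big|\langle[A_1,A_2]\rangle\big|~,\qquad
A_1=e^{i\beta_1X_1},\quad A_2=e^{-i\beta_2X_2},\quad |\beta_j|\le1/\delta_j~~.
\label{low}
\ee
To see this, take a qubit with $\psi=(1,1)/\sqrt2$ and
$U_2={\rm diag}(1,e^{-i\beta_2x})$. Let $U_1$ be either
${\rm diag}(1,e^{i\beta_1x})$ or ${\rm diag}(e^{-i\beta_1x},1)$. The two
choices differ by an overall phase, so every classical model gives them the
same final state. The quantum final states have equal diagonals, and
off-diagonal elements $\langle A_2A_1\rangle/2$ and
$\langle A_1A_2\rangle/2$. Their trace distance is
$|\langle[A_1,A_2]\rangle|/2$, and the classical state misses one of them by
at least half of this.

\para
We now take $O_j=\phi$, a scalar field with arbitrary interactions in
spatially flat De Sitter space. Its two-point function is assumed to have the
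K\"all\'en--Lehmann form \cite{KL} appropriate to the invariant vacuum, namely
a positive superposition of free ones:
\be
P(q;\eta,\eta')=\frac{\pi H_0^2}{4}\,|\eta\eta'|^{3/2}
\int\rho(dM^2)\,y_\nu(q|\eta|)\,\overline{y_\nu(q|\eta'|)}~,\qquad
y_\nu=e^{i\pi\nu/2}H^{(1)}_\nu~~.
\label{KL}
\ee
Here $\nu^2=9/4-M^2/H_0^2$, with $0\le\nu\le3/2$ or $\nu=i\mu$, $\mu>0$. The
measure $\rho$ is non-zero and obeys $\int\rho(dM^2)/(H_0+M)<\infty$, so that
the equal-time spectrum is finite. That spectrum is a function of time
multiplied by ${\cal F}(q|\eta|)$, where ${\cal F}=\int\rho\,F_\nu$ and
$F_\nu=|y_\nu|^2$.

\para
We need a few properties of Bessel functions \cite{Wat}. For real or imaginary
$\nu$, Nicholson's formula reads
\be
F_\nu(x)=\frac{8}{\pi^2}\int_0^\infty K_0(2x\sinh t)\cosh(2\nu t)\,dt~~.
\label{nich}
\ee
Thus for real $\nu\ge0$, $F_\nu$ decreases with $x$ and increases with $\nu$,
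and $F_{i\mu}\le F_0$. For $x\le1$, $x^{2\nu}F_\nu(x)$ lies between positive
constants, uniformly on compact sets of $\nu>0$. As $x\to0$,
$F_0\sim(4/\pi^2)\log^2x$. In the variable $\ell=\log x$ the heavy modes obey
$y_{\ell\ell}+(\mu^2+x^2)y=0$, and as $x\to0$,
\be
y_{i\mu}=a_+e^{i\mu\ell}+a_-e^{-i\mu\ell}+O(x^2)~,\qquad
|a_\pm|^2=\frac{e^{\pm\pi\mu}}{\pi\mu\sinh\pi\mu}~~,
\label{asym}
\ee
which may be differentiated in $\ell$. The equation shows that
$|y|^2+|y_\ell|^2/(\mu^2+x^2)$ decreases with $\ell$. Its limit at
$\ell=-\infty$ gives
\be
F_{i\mu}(x)\le\frac{4\coth\pi\mu}{\pi\mu}\qquad\hbox{for all }x>0~~.
\label{heavy}
\ee
In particular ${\cal F}$ is bounded away from $x=0$. The outcome is decided by
\be
I=\int\rho(dM^2)\,\frac{\coth\pi\mu}{\mu}~~,
\ee
with the integrand read as $+\infty$ for $M^2/H_0^2\le9/4$. We put
$z=k|\eta_1|$ and $d=|\eta_1|$, a choice that covers the entire future of
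$\eta_1$. Below, $c$ and $C$ are positive constants independent of $z$. The
cases are these.

\para
(a) {\it Spectral weight below $9/4$.} If $\rho$ has any weight in
$\nu\ge\nu_0>0$, then for $z\le\pi/6n$,
\be
\varepsilon\le C\,n^{5/2}\,(nz)^{\nu_0}/\delta~~.
\label{light}
\ee
The constant depends only on $\rho$ and $\nu_0$, and the later times may lie
anywhere in the future.

\para
For the proof, let ${\cal F}^+$ be the part of ${\cal F}$ that comes from
$\nu\ge\nu_0$. It is decreasing, and ${\cal F}^+(x)\ge cx^{-2\nu_0}$ for
$x\le1$. In the remainder, the part with $\mu>1$ is bounded by (\ref{heavy}),
and the rest has finite weight and obeys $F_\nu\le F_{\nu_0}$. For
$x'\le x\le1$ it follows that
\be
\sup_{x''\ge x}{\cal F}(x'')\le C{\cal F}^+(x)~,\qquad
{\cal F}(x')\ge{\cal F}^+(x')\ge c\,(x/x')^{2\nu_0}{\cal F}^+(x)~~.
\ee
Take $x=K|\eta_j|/2\le\pi/6n$ and $x'=q|\eta_j|$, with $q$ in the band. Then
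$x/x'\ge\pi/(6nz)$. Hence $N\ge c(nz)^{-2\nu_0}$, and (\ref{N}) gives
(\ref{light}).

\para
(b) {\it No weight below $9/4$, and $I=\infty$.} Fix $n$ and $\delta$, and let
the observations span at most a fixed number $\tau$ of e-folds. If $\rho$ has
an atom at $9/4$, then $\varepsilon\le C/(\delta|\log z|)$ for small $z$.
Otherwise $\varepsilon\to0$ at least along a sequence $z\to0$.

\para
Here $K|\eta_j|/2\ge\pi e^{-\tau}/6n$, so the values of ${\cal F}$ in the
denominator of $N$ stay bounded. An atom makes those in the numerator at least
$c\log^2z$. If there is no atom, let
$Y(\ell)^2=\int_{\mu\le1}\rho\,F_{i\mu}(e^\ell)$. By (\ref{asym}), the average
of $F_{i\mu}$ over $-L\le\ell\le0$ tends to $2\coth(\pi\mu)/\pi\mu$ as
$L\to\infty$. Fatou's lemma and $I=\infty$ then show that $Y$ is unbounded as
$\ell\to-\infty$. Moreover, the $\ell$ derivative of
$(|y_\ell|^2+\mu^2|y|^2)^{1/2}$ is at most $x^2F_0^{1/2}$ in modulus, and this
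is integrable over $\ell\le0$. So $y_\ell$ is bounded there, uniformly in
$\mu\le1$, and $Y$ is Lipschitz. Along a sequence with $Y(\log z)\to\infty$,
$Y$ therefore diverges uniformly on $[\log z-\tau-\log2,\,\log z]$, and
$N\to\infty$.

\para
(c) {\it $I<\infty$.} These modes never become classical. Let
$f_1=f_2=f$ be one fixed function in the band, and suppose that
$\langle X_j^4\rangle\le\kappa\sigma_j^4$ at late times for some constant
$\kappa$. A free field has $\kappa=3$. Then for $\eta_2=e^{-\tau}\eta_1$, even
at the coarse resolution $\delta=1$,
\be
\liminf_{z\to0}\varepsilon\ge\frac{|S(\tau)|^3}{108\,\kappa I^3}~,\qquad
S(\tau)=\int\rho(dM^2)\,\frac{\sin\mu\tau}{\mu}~~.
\label{never}
\ee
This is positive for some $\tau$, because
$\int_0^\infty e^{-\tau}S\,d\tau=\int\rho/(1+\mu^2)>0$.

\para
To derive it, let $\Gamma=|\langle[X_1,X_2]\rangle|/\sigma_1\sigma_2\le2$. By
(\ref{asym}), ${\rm Im}\,[y(x)\bar y(e^{-\tau}x)]\to(2/\pi\mu)\sin\mu\tau$ as
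$x\to0$. The bound (\ref{heavy}) permits this limit to be taken inside
(\ref{KL}), and also gives ${\cal F}\le4I/\pi$. Hence
$\liminf\Gamma\ge|S|/I$. Now use (\ref{low}) with $\beta_j=\beta/\sigma_j$,
and write $[A_1,A_2]=[A_1-1,A_2-1]$. The vector $(A_j-1)\Psi$ has norm at most
$\beta$, and differs from its linear term by at most $\beta^2\sqrt\kappa/2$.
The same holds for the adjoints. Therefore
$4\varepsilon\ge\beta^2\Gamma-2\sqrt\kappa\,\beta^3$, and the choice
$\beta=\Gamma/3\sqrt\kappa<1$ gives (\ref{never}).

\para
Cases (a)--(c) exhaust the spectra (\ref{KL}). Under the fourth-moment
condition, $\liminf_{z\to0}\varepsilon$ vanishes for every fixed $n$, $\tau$
and $\delta$ if and only if $I=\infty$.

\para
(d) {\it Free fields and the optimal resolution.} For a free field, $\rho$ is
a single atom at $M^2=m^2+12\xi H_0^2$, where $\xi$ is the curvature coupling.
The growth of $N$ as $z^{-2\nu}$, or as $\log^2z$ for $\nu=0$, reproduces that
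of the occupation numbers in Ref.~\cite{M2}. The value $M^2/H_0^2=2$ is not
exceptional. No particles are created there, but $P\propto1/q$ and only a
finite conformal time remains, so (\ref{light}) holds with $\nu_0=1/2$. Free
fields also show that the condition $\delta\gg N^{-1/2}$ cannot be weakened.
For real $\nu$, $\eta_2=\eta_1/2$ and small $z$, there are amplitudes in the
band with
\be
\varepsilon>1/5\qquad\hbox{whenever}\qquad\delta\le c\,N^{-1/2}~~.
\label{sharp}
\ee

\para
To construct them, let $u_j(q)$ be the mode function at $\eta_j$, and write
$u_2/u_1=|u_2/u_1|e^{-i\theta}$. The Wronskian gives
\be
\theta(q)=\frac2\pi\int_{q|\eta_2|}^{q|\eta_1|}\frac{dx}{xF_\nu(x)}~~.
\ee
This is of order $z^{2\nu}$, or $\log^{-2}z$ for $\nu=0$. So
$c/N\le\theta\le\pi/4$ throughout the band for small $z$. Choose
$\hat f_1=\hat f_2\,{\rm Re}(u_2/u_1)$. Then $\sigma_1\le\sigma_2$,
$[X_1,X_2]=i\gamma$ and $\langle(X_2-X_1)^2\rangle=r^2$, where
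\be
\gamma=\int\!\frac{d^3q}{(2\pi)^3}|\hat f_2u_2|^2\sin2\theta~,\qquad
r^2=\int\!\frac{d^3q}{(2\pi)^3}|\hat f_2u_2|^2\sin^2\theta\le\frac\gamma2~~.
\ee
For $\beta_1=\beta_2=\beta$, the Weyl relations and the Gaussian vacuum give
$|\langle[A_1,A_2]\rangle|=2|\sin(\beta^2\gamma/2)|\,e^{-\beta^2r^2/2}$. Take
$\beta^2=\pi/\gamma$. Since $\gamma\ge c\sigma_2^2/N$, this is allowed in
(\ref{low}) when $\delta\sqrt N$ is below a small constant. It yields
$\varepsilon\ge e^{-\pi/4}/2>1/5$.

\para
(e) {\it The coarse-grained field.} Stochastic inflation follows a different
variable, the average of $\phi$ over a region of fixed physical size. Take
$f_j({\bf x})=|\eta_j|^{-3}W({\bf x}/|\eta_j|)$, where $W$ is a smooth radial
probability density in the unit ball, and let $|\eta_{j+1}|\le|\eta_j|/2$. For
any field obeying (i)--(iii) and (\ref{KL}), with the canonical normalization
$\int\rho=1$,
\be
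\varepsilon\le C_WH_0\sum_j\frac1{\delta_j}~,\qquad
C_W^2=\frac1{2\pi^2}\int_0^\infty\frac{dx}{x}\,|\hat W(x)|^2(1+x^2)
\Big(1-\frac{\sin5x}{5x}\Big)<\infty~~.
\label{walk}
\ee
The constant depends on neither the mass nor the coupling.

\para
The proof makes quantitative the idea that a causal patch is decohered by what
lies beyond its horizon \cite{BS}. Let $R_j$ be $X_j$ translated by $5|\eta_j|$
in a fixed direction. For $i<j$, the support of $R_i$ is at distance at least
$4|\eta_i|-6|\eta_j|$ from those of $X_j$ and $R_j$. This exceeds the light
travel distance $|\eta_i|-|\eta_j|$. So the records commute, and $V_j$ in
(\ref{tele}) commutes with $G_j(X_j-R_j)$. It follows that
$\varepsilon\le\sum_j\|(X_j-R_j)\Psi\|/\delta_j$. By (\ref{nich}),
$F_\nu\le F_{3/2}$ throughout the spectrum, and so
$P(q)\le H_0^2(1+q^2\eta^2)/2q^3$. Averaging over angles then gives
$\|(X_j-R_j)\Psi\|\le C_WH_0$.

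\para
Thus $n$ steps of the walk form a classical process at resolutions
$\delta_j\gg nH_0$. Such a resolution distinguishes different histories only
if the spread $\sigma_j$ is much larger than $H_0$. For a light free field
$\sigma_j^2\simeq3H_0^4/8\pi^2m^2$ \cite{SY}, so this is the condition
$m\ll H_0$. If instead $\rho$ is supported on $M^2\ge cH_0^2$, then
(\ref{nich}) gives $\sigma_j\le CH_0$. The two mass conditions contrasted in
Ref.~\cite{M1} therefore belong to different observables. A comoving mode is
recorded in ever more Hubble volumes, while the records of a Hubble-sized
average have a fixed accuracy.

\para
For power law inflation, $a\propto t^p$ with $p>1$, we consider linear
perturbations. After a time-dependent rescaling they obey
$v''+[q^2-(\nu^2-1/4)/\eta^2]v=0$ with constant $\nu$. This is a free local
field, and the rescaling drops out of $N$ and $\varepsilon$. The proofs of
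(a)--(d) for a single $\nu$ did not use $\nu\le3/2$, so they apply as they
stand.

\para
(a) {\it With metric perturbations.} The gauge-invariant curvature
perturbation has the known index $\nu=3/2+1/(p-1)$ \cite{LSt}. For every
$p>1$, any fixed number of future measurements is therefore classical for
$\delta\gg z^\nu$, and two measurements reveal quantum behavior for
$\delta\le cz^\nu$. The transition is in fact faster in $z$ for smaller $p$.

\para
(b) {\it On a rigid background.} If the metric perturbation is dropped, the
inflaton has squared mass $2(3p-1)/t^2$, which gives
$\nu^2=3(3p-1)(p-3)/4(p-1)^2$. This vanishes at $p=3$ and equals $1/4$ at
$p=(7+\sqrt{33})/4$, the two special values of Ref.~\cite{M1}. The first is a
true threshold of the truncated model, and the second is not exceptional.
Neither restricts the adiabatic perturbation.

\para
In summary, a power spectrum that rises far above its value at the scale of
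causal contact forces classical behavior, down to a relative resolution
$N^{-1/2}$ that is optimal in general. The argument takes the causal structure
as fixed, so it does not cover non-linear quantum gravity. It applies to any
theory that obeys (i)--(iii), but it does not construct such theories or
compute their spectra. Within this setting, the measured or computed two-point
function is enough to certify the classical description, with no further
knowledge of the interactions or the state.

\end{document}
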